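\documentclass[notitlepage,leqno,10pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\Om}{\Omega}
\newcommand{\T}{\Theta}
\newcommand{\n}{\nabla}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\calV}{\mathcal V}
\newcommand{\calM}{\mathcal M}
\newcommand{\calP}{\mathcal P}
\newcommand{\calH}{\mathcal H}
\newcommand{\calO}{\mathcal O}
\newcommand{\Jac}{\mathfrak J}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Id}{\mathrm{Id}}

\title{Free boundary hypersurfaces of large constant mean curvature
along a minimal submanifold: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

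\begin{document}
\maketitle

\noindent{\sc abstract}. Let $K$ be a non-degenerate minimal submanifold of the
boundary of a domain $\Om\subset\R^{m+1}$, with $1\le\dim K\le m-1$. Fall and
Mahmoudi proved that thin half-tubes around $K$ can be deformed into embedded
hypersurfaces of constant mean curvature orthogonal to $\pa\Om$, provided the
radius avoids certain resonances. We give a short proof of their theorem. It
needs no expansion of the mean curvature and no differentiation of eigenvalues.

\bigskip
\centerline{\bf AMS subject classification: 53A10, 53C21, 35R35}

\section{Introduction}

Throughout, $\Om\subset\R^{m+1}$, $m\ge2$, is a smooth bounded domain and $\calV$
is the inner unit normal of $\pa\Om$. The \emph{partitioning problem} asks for
hypersurfaces $\Sigma$ which divide $\Om$ into two parts of given volumes and
have stationary area. If $N$ is the unit normal of $\Sigma$ and
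$H=\frac1m\operatorname{div}_\Sigma N$, these are the solutions of
\begin{equation}\label{eq:pb}
H\equiv\text{const.}\ \text{ in }\Sigma,\qquad \pa\Sigma\subset\pa\Om,\qquad
\la N,\calV\ra=0\ \text{ on }\pa\Sigma .
\end{equation}
Disc-type solutions were found by Gr\"uter--Jost \cite{GJ} and Struwe \cite{St}.
For large $H$, solutions resembling half-spheres concentrate at non-degenerate
critical points of the mean curvature of $\pa\Om$, see Fall \cite{Fa} and
Montenegro \cite{Mo}. In manifolds without boundary, concentration at points is
due to Ye \cite{Ye}, along geodesics to Mazzeo--Pacard \cite{MP}, and along
minimal submanifolds to Mahmoudi--Mazzeo--Pacard \cite{MMP}. The free boundary
counterpart of the last result is the theorem of Fall and Mahmoudi \cite{FM},
which is the subject of this note.

Let $K\subset\pa\Om$ be a closed embedded submanifold of dimension $k$,
$1\le k\le m-1$. Put $n=m-k$ and let $NK$ be the normal bundle of $K$ in
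$\pa\Om$. Let $M$ be the bundle over $K$ whose fibres are the hemispheres
\[
S_y=\{\T\in N_yK\oplus\R\calV(y)\ :\ |\T|=1,\ \la\T,\calV(y)\ra\ge0\}.
\]
For a function $w$ on $M$ and a section $\Phi$ of $NK$, let $S_\e(w,\Phi)$ be the
image of
\begin{equation}\label{eq:X}
X(y,\T)=F\big(y,\ \Phi(y)+\e\,(1+w(y,\T))\,\T\big),
\end{equation}
where $F$ denotes Fermi coordinates, see \eqref{eq:F}. Thus $S_\e(0,0)$ is the
half-tube of radius $\e$ around $K$.

\begin{theorem}[Fall--Mahmoudi]\label{th:main}
Assume that $K$ is a non-degenerate minimal submanifold of $\pa\Om$. There are
disjoint nonempty intervals $I_i=(\e_i^-,\e_i^+)$, $\e_i^+\to0$, with the
following property. For each $\e\in I=\bigcup_iI_i$ there are smooth
$w_\e,\Phi_\e$ such that $S_\e(w_\e,\Phi_\e)$ is an embedded hypersurface of
$\Om$ solving \eqref{eq:pb} with $H\equiv\frac nm\,\e^{-1}$, and
\[
\|w_\e\|_{C^2(M)}+\|\Phi_\e\|_{C^2(K)}\le C\e .
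\]
Moreover, $(0,\e)\setminus I$ has measure $\calO(\e^q)$ as $\e\to0$, for every $q$.
\end{theorem}

\begin{remark}
\begin{itemize}
\item This contains Theorem 1.1 of \cite{FM} together with the size and density
estimates obtained there. (In the arXiv version that statement has
$\frac mn$, a misprint for the value $\frac nm$ reached in the proof.)
\item Replacing $\calV$ by $-\calV$ gives solutions outside $\Om$. Contact angles
other than $\pi/2$, discussed in a remark of \cite{FM}, are not considered here.
\end{itemize}
\end{remark}

The parametrization \eqref{eq:X} comes from \cite{MP,MMP,FM}. So does the general
plan, which originates with Malchiodi and Montenegro \cite{MM}: build a very
accurate approximate solution, discard the resonant values of $\e$, and apply
the contraction principle. In \cite{MMP,FM} this plan requires long expansions
of the two fundamental forms, the normal and the mean curvature of
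$S_\e(w,\Phi)$. It also requires the localization of the eigenfunctions with
small eigenvalue, and Kato's formula for the derivative of an eigenvalue. In
\cite{FM} one must in addition handle a nonlinear boundary condition and new
error terms of order $\e$, for which fractional weights are introduced. Three
observations allow us to dispense with all of this.

First, orthogonality to $\pa\Om$ is \emph{exactly} the homogeneous Neumann
condition on $w$ (compare \cite{Mo} for half-spheres).

Second, the rescaled energy of $S_\e(w,\Phi)$ has a first order Lagrangian which
is smooth up to $\e=0$. We only need its quadratic Taylor polynomial at $\e=0$.
The Jacobi operator of $K$ enters as the second variation of the volume of $K$,
so no curvature term, and no term of positive order in $\e$, is ever computed.
As in Pacard--Xu \cite{PX} for small spheres, stationarity with respect to the
centre removes the cokernel.

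Third, after a rescaling of its stable and unstable parts in opposite
directions, the whole Hessian of the energy is strictly increasing in $\e$. The
min-max principle then gives the spectral gaps at once. The use of min-max in
place of Kato's formula is borrowed from del Pino--Kowalczyk--Wei--Yang
\cite{DKWY} and del Pino--Mahmoudi--Musso \cite{DMM}, who apply it to reduced
operators on $K$. The rescaling makes such a reduction unnecessary.

No result of the papers quoted above is used in the proof.

\section{Preliminaries}

\subsection{Fermi coordinates near $K$}

Let $W_y=N_yK\oplus\R\calV(y)$, so that $\R^{m+1}=T_yK\oplus W_y$. We give the
bundle $W$ the connection $\n$ which is the normal connection on $NK$ and makes
$\calV$ parallel. With $\exp$ the exponential map of $\pa\Om$, set
\begin{equation}\label{eq:F}
F(y,\zeta+s\calV(y))=\exp_y\zeta+s\,\calV(\exp_y\zeta),\qquad \zeta\in N_yK .
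\end{equation}
Near the zero section $F$ is a diffeomorphism, under which $\{s>0\}$ corresponds
to $\Om$ and $\{s=0\}$ to $\pa\Om$. The connection identifies the tangent space
of $W$ at a point above $y$ with $T_yK\oplus W_y$. We therefore regard $dF$ as an
endomorphism of $\R^{m+1}$; on the zero section it is the identity.

Let $h$ be the second fundamental form of $\pa\Om$, and $\Gamma_\zeta$ the shape
operator of $K\subset\pa\Om$ in the direction $\zeta$. We have
$\exp_y\zeta=y+\zeta+\frac12h(\zeta,\zeta)\calV(y)+\calO(|\zeta|^3)$. Hence at
$(y,\zeta)$, for $e\in T_yK$ and $\xi\in N_yK$,
\[
dF\,e=e-\Gamma_\zeta e+h(\zeta,e)\calV(y)+\calO(|\zeta|^2),\qquad
dF\,\xi=\xi+h(\zeta,\xi)\calV(y)+\calO(|\zeta|^2),
\]
while $dF\,\calV(y)=\calV(\exp_y\zeta)$ is a unit vector orthogonal to both. So,
modulo $\calO(|\zeta|^2)$, for $e,e'\in T_yK$ and $\xi,\xi'\in W_y$,
\begin{equation}\label{eq:metric}
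\la dF e,dF e'\ra=\la e-2\Gamma_\zeta e,e'\ra,\qquad \la dFe,dF\xi\ra=0,\qquad
\la dF\xi,dF\xi'\ra=\la\xi,\xi'\ra .
\end{equation}

\subsection{The Jacobi operator about $K$}

Let $J=J(y,\Phi,\n\Phi)$ be the Jacobian of $y\mapsto\exp_y\Phi(y)$. By
\eqref{eq:metric}, its linear part at $\Phi=0$ is $-\tr\Gamma_\Phi$, which
vanishes because $K$ is minimal. The Jacobi operator $\Jac$ is given by
\begin{equation}\label{eq:jac}
\frac{d^2}{ds^2}\Big|_{s=0}\int_KJ(y,s\Phi,s\n\Phi)=-\int_K\la\Jac\Phi,\Phi\ra .
\end{equation}
It is the sum of $-\n^*\n$ and a symmetric operator of order zero.
Non-degeneracy means that $\ker\Jac=0$, so $\Jac$ is bijective on smooth sections.

\subsection{The bundle of hemispheres}

The connection splits the tangent space of $M$ at $(y,\T)$ as
$T_yK\oplus T_\T S_y$. We declare this splitting orthogonal and write the
gradient of $w$ as $\n_Kw+\n_Sw$. The manifold $M$ has dimension $m$, and its
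outer conormal is $\eta=-\calV(y)$. We call $w$ \emph{Neumann} if $\pa_\eta w=0$
on $\pa M$. Let $\tilde\xi$ denote the component in $N_yK$ of a vector $\xi$, and
let $\varrho=|S^n_+|/(n+1)$. By symmetry,
\begin{equation}\label{eq:moments}
\int_{S_y}\tilde\T=0,\qquad
\int_{S_y}\la B\T,\T\ra=\varrho\,\tr B\quad\text{for }B\in\mathrm{End}(W_y).
\end{equation}
We set
\[
\Pi w=\varrho^{-1}\int_{S_y}w\,\tilde\T,\qquad \Pi^\perp w=w-\la\Pi w,\T\ra .
\]
Parallel transport is an isometry between fibres, so $\Pi$ and the fibre mean
commute with differentiation along $K$.

The Neumann eigenfunctions of $-\Delta_S$ on $S_y$ are the spherical harmonics
which are even across the equator. The first eigenvalues are $0$, $n$ and
$2(n+1)$. The eigenfunctions for $0$ are the constants, and those for $n$ are the
functions $\la\zeta,\T\ra$, $\zeta\in N_yK$. In an orthonormal frame of $NK$
none of this depends on $y$. Hence $\Delta_S+n$ is a bijection from the smooth
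Neumann functions on $M$ with $\Pi w=0$ onto the smooth functions with $\Pi w=0$.

\subsection{Notations}

For a pair $v=(w,\Phi)$ we write $\|v\|^2=\int_Mw^2+\int_K|\Phi|^2$; an
unadorned norm is always an $L^2$ norm. We put
\[
j_\e v=(w,\ \n_Sw,\ \e\n_Kw,\ \Phi,\ \n\Phi),
\]
a section of a vector bundle over $M$ which does not depend on $\e$. We abbreviate
$r=1+w$, $\sigma=\n_Sw$ and $\kappa=\e\n_Kw$. The symbol $O_d$ stands for a smooth
function on this bundle which vanishes to order $d$ on the zero section. A
quantity is $\calO(\e^\infty)$ if it is $\calO(\e^d)$ for all $d$; for functions
such bounds are meant in every $C^l$ norm. The constants $c,C>0$ depend only on
$\Om$ and $K$, and $\e$ is always small.

\section{Geometry of tubes}

\subsection{The normal vector field}

Let $v=(w,\Phi)$ be of class $C^2$ with $j_\e v$ small. Then \eqref{eq:X} is an
embedding which sends $\pa M$ into $\pa\Om$ and the interior of $M$ into $\Om$.
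View $\n\Phi:T_yK\to N_yK$ as an endomorphism of $\R^{m+1}$ vanishing on $W_y$,
and define
\[
A=dF_{(y,\Phi+\e r\T)}\circ(\Id+\n\Phi),\qquad \nu=\T-r^{-1}\sigma-\kappa,\qquad
a=r^n\det A .
\]
Note that $\det A=\det dF$. For $e\in T_yK$ and $\tau\in T_\T S_y$ we have
\begin{equation}\label{eq:dX}
dX(e)=A\big(e+\la\kappa,e\ra\T\big),\qquad
dX(\tau)=\e r\,A\big(\tau+r^{-1}\la\sigma,\tau\ra\T\big).
\end{equation}
As $e$ and $\tau$ run through orthonormal bases, the vectors in parentheses have
cross product $\pm\nu$. The cofactor matrix of $A$ is $(\det A)A^{-T}$, so the
outer unit normal $N$ and the area element $d\mu$ of $S_\e(w,\Phi)$ satisfy
\begin{equation}\label{eq:N}
N\,d\mu=\e^n\,a\,A^{-T}\nu\ d\mathrm{vol}_M .
\end{equation}

\begin{lemma}\label{le:neumann}
$S_\e(w,\Phi)$ meets $\pa\Om$ orthogonally if and only if $w$ is Neumann.
\end{lemma}

\begin{proof}
On $\pa M$ the normal of $\pa\Om$ at $X(y,\T)$ is $A\calV(y)$, and
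$\la A^{-T}\nu,A\calV(y)\ra=\la\nu,\calV(y)\ra=r^{-1}\pa_\eta w$.
\end{proof}

\subsection{The energy of perturbed tubes}

Let $E_\e(v)=\e^{-n}(\mathrm{Area}-\frac n\e\mathrm{Vol})$, where Area is the area
of $S_\e(w,\Phi)$ and Vol is the volume it encloses with $\pa\Om$. By
\eqref{eq:N},
\[
E_\e(v)=\int_Mf(\e,j_\e v),\qquad
f=a\,|A^{-T}\nu|-n\int_0^rs^n\det dF_{(y,\Phi+\e s\T)}\,ds .
\]
The essential point is that $f$, which also depends on $(y,\T)$, is a smooth
function of all its arguments \emph{up to and including $\e=0$}. The next
proposition is the only expansion that we need.

\begin{proposition}\label{pr:exp}
There is $B=B(y,\Phi,\n\Phi)\in\mathrm{End}(W_y)$, $B=O_2$, such that
\begin{equation}\label{eq:exp}
f(0,\cdot)=\frac J{n+1}+\frac{|\sigma|^2+|\kappa|^2-nw^2}2+\la\n_\kappa\Phi,\T\ra
+\frac12\Big(\frac{\tr B}{n+1}-\la B\T,\T\ra\Big)+O_3 .
\end{equation}
Let $G_0$ be the Hessian of $f(0,\cdot)$ at the zero section. If $\Pi w=0$, then
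for all $\e\ge0$
\begin{equation}\label{eq:model}
\int_MG_0(j_\e v,j_\e v)=Q^0_\e(v):=\int_M\big(\e^2|\n_Kw|^2+|\n_Sw|^2-nw^2\big)
-\varrho\int_K\la\Jac\Phi,\Phi\ra .
\end{equation}
\end{proposition}

\begin{proof}
At $\e=0$ the matrix $g=A^TA$ depends only on $(y,\Phi,\n\Phi)$, and
\[
f=\det A\,\Big(r^n\la g^{-1}\nu,\nu\ra^{1/2}-\frac n{n+1}\,r^{n+1}\Big).
\]
Write $g$ in blocks along $T_yK\oplus W_y$. By definition
$\det g_{TT}=J^2$, and $J=1+O_2$ by minimality. By \eqref{eq:metric},
\[
g_{TT}=\Id+O_1,\qquad g_{WT}=\n\Phi+O_2,\qquad g_{WW}=\Id+O_2 .
\]
Thus the Schur complement $g_{WW}-g_{WT}g_{TT}^{-1}g_{TW}$ is $\Id+B$ with
$B=O_2$. Consequently
\[
\det A=J\sqrt{\det(\Id+B)}=J+\tfrac12\tr B+O_3 .
\]
Also $(g^{-1})_{WW}=(\Id+B)^{-1}$, $(g^{-1})_{WT}=-\n\Phi+O_2$ and
$(g^{-1})_{TT}=\Id+O_1$, whence
\[
\la g^{-1}\nu,\nu\ra=1+|\sigma|^2+|\kappa|^2+2\la\n_\kappa\Phi,\T\ra-\la B\T,\T\ra+O_3 .
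\]
Since $r^n-\frac n{n+1}r^{n+1}=\frac1{n+1}-\frac n2w^2+O_3$, we obtain \eqref{eq:exp}.

We now integrate the quadratic part of \eqref{eq:exp}. The terms in $B$ cancel
on each fibre, by \eqref{eq:moments}. For an orthonormal basis $(e_i)$ of $T_yK$,
the term $\la\n_\kappa\Phi,\T\ra$ has fibre integral
$\e\varrho\sum_i\la\n_{e_i}\Phi,\n_{e_i}\Pi w\ra=0$. The term $J/(n+1)$ has
integral $\varrho\int_KJ$, and \eqref{eq:jac} gives \eqref{eq:model}.
\end{proof}

\subsection{The first variation}

A variation $v'=(w',\Phi')$ moves $X$ with velocity $X'=A(\e w'\T+\Phi')$, which
is tangent to $\pa\Om$ along $\pa M$. If $w$ is Neumann, then by Lemma
\ref{le:neumann} the first variation of area has no boundary term. The variation
of $\mathrm{Area}-\frac n\e\mathrm{Vol}$ is therefore
$\int(mH-\frac n\e)\la X',N\ra\,d\mu$, and \eqref{eq:N} yields
\begin{equation}\label{eq:first}
dE_\e(v)[v']=\int_M\calM_\e(v)\,\big(w'+\e^{-1}\la\Phi',\nu\ra\big),\qquad
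\calM_\e(v):=a\,(\e mH-n).
\end{equation}
Our task is thus to solve $\calM_\e(v)=0$ with $w$ Neumann.

Let $\calP_\e(v)=\e^{-1}\int_{S_y}\calM_\e(v)\,\tilde\nu$. By \eqref{eq:first},
$\calM_\e$ and $\calP_\e$ are the Euler--Lagrange expressions of $f$ in $w$ and
in $\Phi$:
\begin{equation}\label{eq:EL}
\calM_\e=f_w-\operatorname{div}_M(f_\sigma+\e f_\kappa),\qquad
\calP_\e=\int_{S_y}f_\Phi+\n^*\!\int_{S_y}f_{\n\Phi}.
\end{equation}
In this form both extend smoothly to $\e=0$, where $\kappa=0$. By \eqref{eq:exp},
\eqref{eq:moments} and \eqref{eq:jac}, $\calM_0$ and $\calP_0$ vanish at $v=0$,
and their linearizations there are
\begin{equation}\label{eq:lin0}
D\calM_0(0)[v]=-(\Delta_S+n)w,\qquad D\calP_0(0)[v]=-\varrho\,\Jac\Phi .
\end{equation}

\section{Adjusting the tube}

\begin{proposition}\label{pr:approx}
There is a family $\hat v_\e=(\hat w_\e,\hat\Phi_\e)$, smooth on $[0,\e_0]\times M$,
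such that $\hat v_0=0$, each $\hat w_\e$ is Neumann, and
$\calM_\e(\hat v_\e)=\calO(\e^\infty)$.
\end{proposition}

\begin{proof}
Let $\mathcal X$ be the space of smooth pairs with $w$ Neumann and $\Pi w=0$, and
put $\mathcal F_\e=(\Pi^\perp\calM_\e,\calP_\e)$. By \eqref{eq:lin0} and Section 2,
$\mathcal A=D\mathcal F_0(0)$ is a bijection from $\mathcal X$ onto the smooth
pairs with $\Pi w=0$.

Suppose that $d\ge1$, that $V_\e=\sum_{1\le i<d}\e^iv_i$ with $v_i\in\mathcal X$,
and that $\mathcal F_\e(V_\e)=\e^dz+\calO(\e^{d+1})$. This holds for $d=1$ and
$V_\e=0$. With $v_d=-\mathcal A^{-1}z$, Taylor's formula gives
\[
\mathcal F_\e(V_\e+\e^dv_d)=\e^d(z+\mathcal Av_d)+\calO(\e^{d+1})=\calO(\e^{d+1}).
\]
This defines all the $v_d$. We sum the series as in Borel's lemma
\cite[Theorem 1.2.6]{Ho}: if $\chi$ is a cutoff equal to $1$ near $0$ and
$\epsilon_d\to0$ fast enough, then
$\hat v_\e=\sum_d\chi(\e/\epsilon_d)\,\e^dv_d$ is smooth up to $\e=0$ and has
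Taylor series $\sum\e^dv_d$. Thus $\hat v_\e\in\mathcal X$ and
$\mathcal F_\e(\hat v_\e)=\calO(\e^\infty)$.

In particular $\calM_\e(\hat v_\e)=\la\Psi,\T\ra+\calO(\e^\infty)$, where
$\Psi=\Pi\calM_\e(\hat v_\e)$. At $\hat v_\e$ we have $\nu=\T+\calO(\e)$, so the
definition of $\calP_\e$ gives
\[
(\varrho\,\Id+\calO(\e))\Psi=\e\,\calP_\e(\hat v_\e)+\calO(\e^\infty)=\calO(\e^\infty).
\]
Hence $\Psi=\calO(\e^\infty)$.
\end{proof}

\noindent\textbf{The linearized operator.} From now on a hat marks a quantity
evaluated at $\hat v_\e$. We shall keep $\hat\Phi_\e$ fixed and correct only
$\hat w_\e$, so the operator to be inverted is the scalar operator
\[
L_\e u=D\calM_\e(\hat v_\e)[(u,0)].
\]
It will be estimated through the Hessian $Q_\e=d^2E_\e(\hat v_\e)$, taken on the
fixed space
\[
\calH=\{(w,\Phi)\in H^1(M)\times H^1(K,NK)\ :\ \Pi w=0\}.
\]
The link between the two is the normal displacement
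$Tv=w+\e^{-1}\la\Phi,\hat\nu\ra$, which satisfies $\|Tv\|\le C\e^{-1}\|v\|$.

\begin{lemma}\label{le:link}
Every Neumann function $u\in C^2(M)$ can be written $u=Tv$ with $v\in\calH$, and
\[
|Q_\e(v,v')|\le\big(C\e^{-1}\|L_\e u\|+\calO(\e^\infty)\|u\|_{C^1}\big)\,\|v'\|
\qquad\text{for all }v'\in\calH .
\]
\end{lemma}

\begin{proof}
The map $\Phi\mapsto\Pi\la\Phi,\hat\nu\ra$ is a bundle endomorphism
$\Id+\calO(\e)$ of $NK$. Define $\Phi$ by $\Pi\la\Phi,\hat\nu\ra=\e\,\Pi u$, and
put $w=u-\e^{-1}\la\Phi,\hat\nu\ra$. Then $v=(w,\Phi)\in\calH$ is of class $C^2$,
$Tv=u$, and $\|v\|_{C^1}\le C\|u\|_{C^1}$.

The function $w$ is Neumann. Indeed, with $\phi=\la\Phi,\T\ra$ we have
$\la\Phi,\hat\nu\ra=\phi-\hat r^{-1}\la\n_S\phi,\n_S\hat w_\e\ra$. On each fibre
$\phi$ and $\hat w_\e$ have even $C^2$ extensions across the equator, so
$\la\Phi,\hat\nu\ra$ has an even $C^1$ extension.

We may therefore differentiate \eqref{eq:first} along $\hat v_\e+sv$. Since
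$\hat\calM_\e=\calO(\e^\infty)$, we get for smooth $v'$
\begin{equation}\label{eq:second}
Q_\e(v,v')=\int_MD\calM_\e(\hat v_\e)[v]\ Tv'+\calO(\e^\infty)\|u\|_{C^1}\|v'\| .
\end{equation}
Consider the variation $z=v-(u,0)$. By \eqref{eq:dX} its velocity is tangential:
\[
\hat A\big(\Phi-\la\Phi,\hat\nu\ra\T\big)=d\hat X(Z),\qquad
Z=(\e\hat r)^{-1}\big(\Phi-\la\Phi,\T\ra\T\big).
\]
The corresponding variation of $H$ is thus the directional derivative
$Z\hat H$. As $\e m\hat H-n=\calO(\e^\infty)$ and $\calM_\e=a(\e mH-n)$, it
follows that $|D\calM_\e(\hat v_\e)[z]|\le\calO(\e^\infty)\|u\|_{C^1}$. So we may
replace $D\calM_\e(\hat v_\e)[v]$ by $L_\e u$ in \eqref{eq:second}. This proves
the estimate for smooth $v'$, and these are dense in $\calH$.
\end{proof}

\section{Spectral analysis}

\begin{proposition}\label{pr:gap}
There are $\delta_0,C>0$ such that, for $0<\delta\le\delta_0$ and $q\ge1$, the
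following holds. There is a finite union of open intervals
$I_{q,\delta}\subset(\delta,2\delta)$, whose complement in $(\delta,2\delta)$ has
measure at most $C\delta^{q+1}$, such that
\[
\|v\|\le2\,\delta^{-q-m}\sup_{v'\in\calH,\ \|v'\|\le1}|Q_\e(v,v')|
\qquad\text{for all }\e\in I_{q,\delta},\ v\in\calH .
\]
\end{proposition}

\begin{proof}
\textbf{Step 1: the model form.} Split $v=v_++v_-$, $v_\pm=(w_\pm,\Phi_\pm)$, as
follows. The function $w_-$ is the fibre mean of $w$, and $\Phi_-$ is the
projection of $\Phi$ on the finitely many eigenspaces of $-\Jac$ with negative
eigenvalue. This splitting of $\calH$ does not depend on $\e$. It is orthogonal
in $L^2$ and for both $\|\n_Kw\|^2$ and $Q_0^0$, so \eqref{eq:model} reads
\begin{equation}\label{eq:split}
Q^0_\e(v)=\e^2\|\n_Kw_+\|^2+\e^2\|\n_Kw_-\|^2+Q_0^0(v_+)+Q_0^0(v_-).
\end{equation}
We have $\|\n_Sw_+\|^2\ge2(n+1)\|w_+\|^2$, $\n_Sw_-=0$ and $\ker\Jac=0$. Hence
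\begin{equation}\label{eq:signs}
Q^0_0(v_+)\ge c\,\|j_0v_+\|^2,\qquad
c\,\|j_0v_-\|^2\le-Q^0_0(v_-)\le C\|v\|^2 .
\end{equation}

\textbf{Step 2: monotonicity.} For $t\in[1,2]$ define
\[
R_tv=t^{1/2}v_++t^{-1/2}v_-,\qquad P_t(v)=Q_{t\delta}(R_tv,R_tv),\qquad
[v]^2=\|j_\delta v_+\|^2+\|j_\delta v_-\|^2 .
\]
Note that $c\big(\|v\|^2+\delta^2\|v\|_{H^1}^2\big)\le[v]^2\le C\|v\|^2_{H^1}$.

We have $Q_\e(v,v)=\int_MG_\e(j_\e v,j_\e v)$, where $G_\e$ is the Hessian of
$f(\e,\cdot)$ at $j_\e\hat v_\e$. It is smooth on $[0,\e_0]\times M$, and at
$\e=0$ it is the form $G_0$ of Proposition \ref{pr:exp}. Therefore
\[
|G_{t\delta}-G_0|+|\pa_tG_{t\delta}|\le C\delta,\qquad\text{while}\qquad
\|j_{t\delta}R_tv\|+\|\pa_t(j_{t\delta}R_tv)\|\le C[v].
\]
By \eqref{eq:model} and \eqref{eq:split} it follows that
\[
P_t(v)=t^3\delta^2\|\n_Kw_+\|^2+t\,\delta^2\|\n_Kw_-\|^2
+t\,Q^0_0(v_+)+t^{-1}Q^0_0(v_-)+P^1_t(v),
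\]
with $|P^1_t(v)|+|\pa_tP^1_t(v)|\le C\delta[v]^2$. Each of the first four terms
increases with $t$, the fourth because $Q^0_0(v_-)\le0$. For small $\delta$,
\eqref{eq:signs} thus gives
\begin{equation}\label{eq:mono}
\pa_tP_t(v)\ge c\,[v]^2\ge c\,\|v\|^2,\qquad
P_t(v)\ge c\,\delta^2\|v\|_{H^1}^2-C\|v\|^2 .
\end{equation}

\textbf{Step 3: counting.} By the second inequality and Rellich's theorem, $P_t$
has an $L^2$-orthonormal basis of eigenvectors. Its eigenvalues are
\[
\lambda_i(t)=\min_{U\subset\calH,\ \dim U=i}\ \max_{v\in U,\ \|v\|=1}P_t(v).
\]
The map $v\mapsto w+\la\Phi,\T\ra$ is an isomorphism of $\calH$ onto $H^1(M)$ for
both the $L^2$ and the $H^1$ norms. By Weyl's law \cite{Ch}, the $i$-th Neumann
eigenvalue of $1-\Delta_M$ is at least $c\,i^{2/m}$. So \eqref{eq:mono} implies
\[
\lambda_i(t')-\lambda_i(t)\ge c\,(t'-t)\quad(t\le t'),\qquad
\lambda_i(t)\ge c\,\delta^2i^{2/m}-C .
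\]
Hence the set $\{t:|\lambda_i(t)|\le\delta^{q+m}\}$ is empty for
$i>C\delta^{-m}$, and for every other $i$ it lies in a closed interval of length
at most $C\delta^{q+m}$. Remove these intervals from $(1,2)$, and let
$I_{q,\delta}$ be the set of $\e=t\delta$ with $t$ in what remains. The set
removed from $(\delta,2\delta)$ has measure at most $C\delta^{q+1}$.

For the remaining $t$, expansion in eigenvectors gives
$\delta^{q+m}\|v\|\le\sup_{\|v'\|\le1}|P_t(v,v')|$, where $P_t$ also denotes the
bilinear form. Since $R_t$ and $R_t^{-1}$ have $L^2$ norm at most $\sqrt2$, the
proposition follows.
\end{proof}

\section{Proof of Theorem \ref{th:main}}

Cover $K$ by finitely many charts over which $NK$ has an orthonormal frame, and
in each of them set $y=\e y'$. Fix $\alpha\in(0,1)$. Let $\|\cdot\|_{l,\alpha}$ be
the H\"older norms on $M$ in the variables $(y',\T)$, and let $C^{2,\alpha}_N$ be
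the space of Neumann functions in $C^{2,\alpha}(M)$.

By \eqref{eq:EL}, $\calM_\e(\hat w_\e+u,\hat\Phi_\e)$ is a function of
$(\e,y,\T)$ and of the derivatives of $u$ of order at most two in $(y',\T)$, and
this function is smooth up to $\e=0$. Therefore
\begin{equation}\label{eq:quad}
\begin{gathered}
\calM_\e(\hat w_\e+u,\hat\Phi_\e)=\hat\calM_\e+L_\e u+\mathcal R_\e(u),\qquad
\mathcal R_\e(0)=0,\\
\|\mathcal R_\e(u)-\mathcal R_\e(u')\|_{0,\alpha}\le
C\big(\|u\|_{2,\alpha}+\|u'\|_{2,\alpha}\big)\|u-u'\|_{2,\alpha}
\end{gathered}
\end{equation}
when $\|u\|_{2,\alpha},\|u'\|_{2,\alpha}\le c$. In the same variables the
coefficients of $L_\e$ are bounded with all their derivatives. By \eqref{eq:exp},
the Hessian of $f$ in $(\sigma,\kappa)$ at $j_\e\hat v_\e$ is $\Id+\calO(\e)$, so
$L_\e$ is elliptic, uniformly in $\e$.

We use two standard facts about the Neumann problem for such an operator
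\cite[Chapter 6]{GT}. First, $L_\e:C^{2,\alpha}_N\to C^{0,\alpha}$ is Fredholm of
index zero. Second, on balls and half-balls of fixed size, the $C^{2,\alpha}$ norm
of $u$ is bounded by the $C^{0,\alpha}$ norm of $L_\e u$ and the $L^2$ norm of
$u$ on a larger ball (Schauder estimate and interpolation). Since
$dy=\e^kdy'$, this gives
\begin{equation}\label{eq:schauder}
\|u\|_{2,\alpha}\le C\big(\|L_\e u\|_{0,\alpha}+\e^{-k/2}\|u\|\big),\qquad
u\in C^{2,\alpha}_N .
\end{equation}

\begin{lemma}\label{le:inv}
Fix $q\ge1$ and let $b=q+m+2+\frac k2$. If $\delta$ is small enough, depending on
$q$, and $\e\in I_{q,\delta}$, then $L_\e:C^{2,\alpha}_N\to C^{0,\alpha}$ is
invertible and its inverse has norm at most $C_q\,\e^{-b}$.
\end{lemma}

\begin{proof}
Write $u=Tv$ as in Lemma \ref{le:link}. That lemma and Proposition \ref{pr:gap}
give
\[
\|u\|\le C\e^{-1}\|v\|\le C_q\,\e^{-q-m-2}\|L_\e u\|_{0,\alpha}
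+\calO(\e^\infty)\|u\|_{2,\alpha}.
\]
Insert this in \eqref{eq:schauder} and absorb the last term. We find
$\|u\|_{2,\alpha}\le C_q\e^{-b}\|L_\e u\|_{0,\alpha}$. So $L_\e$ is injective, and
it is onto because its index is zero.
\end{proof}

Let $\e$ be as in the lemma, and consider the map
\[
u\longmapsto-L_\e^{-1}\big(\hat\calM_\e+\mathcal R_\e(u)\big)
\qquad\text{on}\qquad\{u\in C^{2,\alpha}_N:\ \|u\|_{2,\alpha}\le\e^{b+1}\}.
\]
By \eqref{eq:quad} and Proposition \ref{pr:approx}, its values have norm at most
$C_q\e^{b+2}$ and its Lipschitz constant is at most $C_q\e$. Hence there is
$\delta_q>0$ such that it has a fixed point $u$ whenever $\delta\le\delta_q$ and
$\e\in I_{q,\delta}$.

Put $w_\e=\hat w_\e+u$ and $\Phi_\e=\hat\Phi_\e$. Then $\calM_\e(w_\e,\Phi_\e)=0$,
that is, $H\equiv\frac nm\e^{-1}$. The function $w_\e$ is Neumann, and it is
smooth by elliptic regularity. Since $\hat v_\e=\calO(\e)$ and
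$\|u\|_{C^2(M)}\le C\e^{b-1}\le C\e$, the bounds in the theorem hold. In
particular $S_\e(w_\e,\Phi_\e)$ is embedded, with interior in $\Om$ and boundary
in $\pa\Om$. By Lemma \ref{le:neumann} it meets $\pa\Om$ orthogonally.

It remains to define $I$. We may assume that $\delta_q$, $q=1,2,\dots$, decreases
strictly to $0$. Let $I$ be the union of the sets $I_{q,\delta}$ over all $q$ and
all dyadic $\delta=2^{-l}$ with $\delta_{q+1}<\delta\le\delta_q$. Each dyadic
interval contains finitely many components of $I$. For every dyadic
$\delta\le\delta_q$, the set $(\delta,2\delta)\setminus I$ has measure at most
$C\delta^{q+1}$. Summing over $\delta$, we see that $(0,\e)\setminus I$ has
measure $\calO(\e^q)$ for every $q$. In particular the components of $I$ form an
infinite sequence of intervals tending to $0$. \hfill$\Box$

\end{document}
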